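\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ind}{\mathbf 1}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calY}{\mathcal Y}
\newcommand{\sfK}{\mathsf K}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\twostar}{\mathrm{star}}
\newcommand{\tri}{\mathrm{triangle}}
\newcommand{\fpath}{\mathrm{path}}
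\newcommand{\claw}{\mathrm{claw}}
\newcommand{\paw}{\mathrm{paw}}
\newcommand{\cyc}{\mathrm{cycle}}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\clq}{\mathrm{clique}}

\title{The Exact Local Testability Boundary\\ of the Graphon Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many methods for network data assume that links are independent given
latent node types. We ask which interactions between links can be detected
in a single network when the types and the linking function are
unrestricted. We settle the question for all local perturbations of the
Erd\H{o}s-R\'enyi model by the nine connected motifs on at most four nodes.
Such a model is asymptotically equal in total variation to a graphon model
if and only if its coefficients lie in an explicit six-dimensional
polyhedral cone. Triangle and four-clique effects of either sign belong to
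the cone, so no valid test has asymptotic power against them. Four-node
motifs with a pendant link never belong to it. A diamond effect belongs to
it exactly when it is bounded by explicit multiples of the four-cycle
effect. We construct a test whose asymptotic size is controlled uniformly
over all graphons and whose limiting power tends to one along every ray
outside the cone. A second test attains the power envelope when only the
two-star restriction fails.
\end{abstract}

\section{Introduction}

Links in social and economic networks are dependent, and there are two
standard explanations. Agents may value a link differently according to
which other links are present. Alternatively, links may form independently
given characteristics that the researcher does not observe. The
explanations have different policy implications, since only under the
first does an intervention on one link affect the others
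\citep{graham2020}. Existing single-network tests for interaction restrict
the unobserved characteristics, typically to additive degree effects
\citep{dzemski2019,pelican2020}. This leaves open what can be detected
without such a restriction. The null hypothesis is then the class of all
graphon models.

We answer this question for local interactions among at most four agents.
The alternatives tilt the Erd\H{o}s-R\'enyi law by signed counts of the
nine connected motifs on two, three, or four nodes. The null places no
bound on smoothness, rank, or latent dimension, and the graphon may change
with the number of nodes.

The main result is a necessary and sufficient condition for an alternative
to be asymptotically equal in total variation to a graphon model. It
consists of three linear equalities and three linear inequalities.
\citet{lauritzen2017} seek a description of the finite network laws that
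extend to infinite exchangeable graphs and give a partial solution. Our
condition solves the asymptotic version of that problem for the family
considered here. The inequalities have the form of the reflection
positivity conditions of \citet{lovasz2006}. Those conditions concern
moments, however, and do not decide either direction of our result. Rare
node types can change moments without appearing in the sample, and two
laws with the same low-order moments can be almost singular.

For sufficiency, we construct graphons in which nodes share a large number
of rare features. \citet{brennan2020} analyze random intersection graphs by
planting one small clique at a time, and we borrow this sequential view.
\citet{bresler2023} use it to show that such graphs can be close to
Erd\H{o}s-R\'enyi graphs with extra triangles. For Gaussian matrices,
\citet{racz2019} identify the corresponding limit in the critical window;
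see also \citet{bubeck2016}. Thus it was known that high-dimensional
heterogeneity can imitate a positive triangle effect. The connection
between a positive two-star effect and latent degrees is also classical
\citep{park2004}. Our construction reaches the entire cone, including its
boundary. In particular, it produces a four-clique effect of either sign
while leaving the limiting law of every other connected signed count
unchanged.

For necessity, we construct tests that are valid uniformly over all
graphons. We show that a few observable screening conditions control the
variances of the relevant subgraph counts, once node types that are absent
from the sample have been removed. One test detects every direction
outside the cone. Another is asymptotically optimal against negative
two-star effects. To our knowledge, neither the characterization nor tests
with these guarantees have appeared before.

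Other approximations of exponential random graphs by conditionally
independent models hold in cut distance \citep{chatterjee2013} or in
normalized Hamming distance \citep{eldan2018}. Closeness in these distances
does not bound the power of a test. The total variation bounds of
\citet{volfovsky2016} apply to small subarrays of a finitely exchangeable
array, whereas we observe the whole network. \citet{bresler2018} test
exponential random graphs against unstructured nulls. Interaction can also
be separated from heterogeneity by using repeated observations of the
network \citep{dano2026} or structural restrictions \citep{gao2026}.

Section~\ref{sec:setup} states the testing problem.
Section~\ref{sec:equivalence} gives the characterization, and
Section~\ref{sec:tests} develops the tests. All proofs are in
Sections~\ref{app:counts}-\ref{app:tests} of the supplement.

\section{Model Setup}\label{sec:setup}

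\subsection{Conditionally independent links}

We observe one undirected network on $n$ nodes, with link indicators
$A_{ij}\in\{0,1\}$. A graphon is a symmetric measurable function
$W:[0,1]^2\to[0,1]$.

\begin{assumption}[Null hypothesis]\label{ass:null}
There are i.i.d.\ uniform types $x_1,\ldots,x_n$ and a graphon $W$, which
may depend on $n$, such that the links are independent given the types and
$P(A_{ij}=1\mid x_1,\ldots,x_n)=W(x_i,x_j)$.
\end{assumption}

Write $P_W$ for this law and $\calG_n$ for the set of mixtures of such
laws. By the theorem of \citet{aldous1981} and \citet{hoover1979},
$\calG_n$ consists of the restrictions to $n$ nodes of all infinite
exchangeable graphs. The size of a test $\varphi$ is $\sup_WE_W\varphi$,
and allowing mixtures does not change it.

\subsection{Signed counts and local alternatives}

Fix $p\in(0,1)$, and let $P_0$ be the law with $W\equiv p$. Put
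\[
 \sigma=\sqrt{p(1-p)},\qquad Y_{ij}=\frac{A_{ij}-p}{\sigma},\qquad
 u_-=\frac p\sigma,\qquad u_+=\frac{1-p}\sigma.
\]
Thus $Y_{ij}\in\{-u_-,u_+\}$. Graphs used as motifs have no isolated nodes.
For a graph $H$ on a subset of the observed nodes, let
$Y_H=\prod_{ij\in H}Y_{ij}$. For a motif $F$ with $v(F)$ nodes and
$\aut(F)$ automorphisms, define
\begin{equation}
 T_F=n^{v(F)/2}\times
 \bigl(\text{average of $Y_H$ over all copies $H$ of $F$ on the $n$ nodes}\bigr).
 \label{eq:T}
\end{equation}
Under $P_0$, the statistics $T_F$ for distinct connected motifs are
asymptotically independent, with laws $N(0,\aut(F))$ \citep{janson1994}.
Let $\calF$ be the set of the nine connected motifs on at most four nodes,
listed in Table~\ref{tab:motifs}.

\begin{assumption}[Local interactions]\label{ass:alt}
For a fixed $\tau=(\tau_F)_{F\in\calF}\in\mathbb R^9$, the law $Q_\tau$ of
the network satisfies
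\begin{equation}
 \frac{dQ_\tau}{dP_0}
 =\exp\left\{\sum_{F\in\calF}\frac{\tau_FT_F-\tau_F^2/2}{\aut(F)}\right\}
 +o_{P_0}(1).
 \label{eq:alt}
\end{equation}
\end{assumption}

An example is the exponential random graph with potential
$\sum_F\tau_FT_F/\aut(F)$ relative to $P_0$, restricted to
$\max_F|T_F|\le a_n$, where $a_n\to\infty$ sufficiently slowly. Laws of this
form arise from myopic logit revision of links in potential games
\citep{mele2017}. Each four-node motif has weight of order $n^{-2}$, as in
the usual dense parametrization.

The limit of \eqref{eq:alt} has mean one. The likelihood ratios are
therefore uniformly integrable, and $Q_\tau$ is contiguous to $P_0$. Set
$\tau_F=0$ for connected $F\notin\calF$. Le Cam's third lemma
\citep[Chapter 6]{vandervaart1998} gives, for finitely many connected
motifs,
\begin{equation}
 T_F\rightsquigarrow N(\tau_F,\aut(F))
 \quad\text{under $Q_\tau$, jointly and independently.}
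 \label{eq:shift}
\end{equation}

\section{Observational Equivalence}\label{sec:equivalence}

\subsection{The cone of undetectable interactions}

Define $\delta_n(\tau)=\inf_{P\in\calG_n}\TV(P,Q_\tau)$. No test can have
power at $Q_\tau$ exceeding its size by more than $\delta_n(\tau)$. Let
$\calC$ be the set of $\tau\in\mathbb R^9$ satisfying
\begin{equation}
 \begin{gathered}
 \tau_\twostar\ge0,\qquad \tau_\fpath=\tau_\claw=\tau_\paw=0,\\
 -u_-\tau_\cyc\le\tau_\dia\le u_+\tau_\cyc.
 \end{gathered}
 \label{eq:cone}
\end{equation}
The second line implies $\tau_\cyc\ge0$. The edge, triangle, and clique
coefficients are unrestricted.

\begin{theorem}[Characterization]\label{thm:main}
Let $Q_\tau$ satisfy Assumption~\ref{ass:alt}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\tau\in\calC$, there are step graphons $W_n$ such that
$\TV(P_{W_n},Q_\tau)\to0$.
\item If $\tau\notin\calC$, there are tests $\varphi_n$ such that
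\[
 \liminf_{n\to\infty}\Bigl\{E_{Q_\tau}\varphi_n-\sup_WE_W\varphi_n\Bigr\}>0.
\]
\end{enumerate}
In particular, $\delta_n(\tau)\to0$ if and only if $\tau\in\calC$.
\end{theorem}

\begin{corollary}[Existence of a test with local power]\label{cor:power}
Fix $\alpha\in(0,1)$. There are possibly randomized tests of size at most
$\alpha$ whose power at $Q_\tau$ has lower limit greater than $\alpha$ if
and only if $\tau\notin\calC$.
\end{corollary}

\begin{table}[t]
\centering
\caption{The nine motifs and their detectability when acting alone}
\label{tab:motifs}
\begin{tabular}{llrl}
\toprule
Motif & Links & $\aut(F)$ & Equivalent to a graphon model\\
\midrule
Edge & $12$ & 2 & Both signs\\
Two-star (star) & $12,13$ & 2 & Positive sign only\\
Triangle & $12,13,23$ & 6 & Both signs\\
Path & $12,23,34$ & 2 & Neither sign\\
Claw & $12,13,14$ & 6 & Neither sign\\
Paw & $12,13,23,14$ & 2 & Neither sign\\
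Cycle & $12,23,34,14$ & 8 & Positive sign only\\
Diamond & $12,23,34,14,13$ & 4 & Neither sign\\
Clique & All six pairs & 24 & Both signs\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:motifs} specializes Theorem~\ref{thm:main} to one nonzero
coefficient. Detectability is not monotone in the number of links: a
diamond effect is detectable, whereas triangle and clique effects are not.
It is also a joint property of the coefficients, since a sufficiently
large positive cycle effect conceals a diamond effect.

\subsection{A graphon with many rare features}\label{sec:features}

The graphons in Theorem~\ref{thm:main}(i) have the following form. Call a
symmetric step function $U:[0,1]^2\to[-u_-,u_+]$ an \emph{admissible
kernel}, and write
\[
 t(F,U)=\int\prod_{ij\in F}U(x_i,x_j)\prod_idx_i.
\]
Choose admissible kernels $U_1,\ldots,U_M$ and $q\in(0,1)$. Each node $i$
has feature $m$ with probability $q$ and draws a uniform mark $x_{im}$,
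all independently. Two nodes link with probability
\begin{equation}
 p+\sigma U_m(x_{im},x_{jm}),
 \label{eq:features}
\end{equation}
where $m$ is the last feature that they share. If they share no feature,
they link with probability $p$. This is a graphon model with finitely many
effective types.

We take $q=(\log\log n)/n$, so each feature is shared by few nodes. Because
there are only of order $n^2$ pairs, a four-node effect of the required
size uses almost $n^2$ features. Their kernels must then have exactly zero
density for every smaller motif. Call a kernel \emph{balanced} if
$\int U(x,y)\,dy=0$ for all $x$. A balanced kernel has $t(F,U)=0$ whenever
$F$ has a node of degree one.

\begin{lemma}[Attainable four-node effects]\label{lem:kernels}
Let $\calD$ be the closure of the set of vectors
\[
 \kappa\,\bigl(t(\cyc,U),\,t(\dia,U),\,t(\clq,U)\bigr),
\]
where $\kappa\ge0$ and $U$ is a balanced admissible kernel with
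$t(\tri,U)=0$. Then
$\calD=\{(x,y,z)\in\mathbb R^3:-u_-x\le y\le u_+x\}$.
\end{lemma}

Lemma~\ref{lem:kernels} allows us to match the means in \eqref{eq:shift}.
Section~\ref{app:construction} shows that the resulting network also has
the likelihood ratio \eqref{eq:alt}. The features therefore cannot be
detected by any other statistic, regardless of its computational cost.

\section{Tests and Local Power}\label{sec:tests}

\subsection{Test statistics}

For a graphon $W$, let
\[
 U=\frac{W-p}{\sigma},\qquad d(x)=\int U(x,y)\,dy,\qquad
 c(x,y)=\int U(x,z)U(z,y)\,dz.
\]
The last two inequalities in \eqref{eq:cone} correspond to
\[
 D_+=u_+T_\cyc-T_\dia,\qquad D_-=u_-T_\cyc+T_\dia.
\]
Since link probabilities lie in $[0,1]$,
\begin{equation}
 E_WD_\pm=n^2\iint\{u_\pm\mp U(x,y)\}\,c(x,y)^2\,dx\,dy\ge0.
 \label{eq:Dmean}
\end{equation}

For the remaining restrictions, consider four rooted motifs: an edge
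$F_1$, a two-star $F_2$ rooted at its center, a two-star $F_3$ rooted at an
end, and a triangle $F_4$. They have $r_1=1$ and $r_2=r_3=r_4=2$ nonroot
nodes. Let $X_{ia}$ be $n^{r_a/2}$ times the average of $Y_H$ over copies
of $F_a$ rooted at $i$, and put $\xi_a(x)=E_W[X_{ia}\mid x_i=x]$. Joining
$F_a$ and $F_b$ at their roots gives a motif $F_{ab}$. Define
\begin{equation}
 \widehat\Gamma=(T_{F_{ab}})_{a,b=1}^4,\qquad\text{so that}\qquad
 E_W\widehat\Gamma=\sqrt n\left(\int\xi_a\xi_b\right)_{a,b=1}^4\succeq0.
 \label{eq:Gamma}
\end{equation}
Under $Q_\tau$, the limit of $\widehat\Gamma$ has a symmetric mean matrix
$\Gamma(\tau)$ with first row
$(\tau_\twostar,\tau_\claw,\tau_\fpath,\tau_\paw)$. Its lower $3\times3$
block is zero because those motifs have five nodes. Hence
$\Gamma(\tau)\succeq0$ is equivalent to the first line of \eqref{eq:cone}.

Rare types can make the variance of $\widehat\Gamma$ large. We therefore
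use this matrix only on the screening event
\begin{equation}
 \calE_n=\Bigl\{T_\cyc\le\ell,\ \tr\widehat\Gamma\le\ell,\
 \max_i|X_{i1}|\le\ell,\ \max_i(|X_{i3}|\vee|X_{i4}|)\le\ell^2\Bigr\},
 \label{eq:screen}
\end{equation}
where $\ell=n^{1/100}$. This event has probability tending to one under
every $Q_\tau$. For $K\ge1$, let $\varphi_{n,K}$ reject when either
\begin{equation}
 \min(D_+,D_-)<-K\{1+\max(T_\cyc,0)\}^{3/4},
 \label{eq:reject}
\end{equation}
or $\calE_n$ holds and $\lambda_{\min}(\widehat\Gamma)<-K$.

\subsection{Uniform size and power}

\begin{theorem}[Detection of every direction outside the cone]
\label{thm:omnibus}
There is a constant $C$, depending only on $p$, such that for all $K\ge1$,
\[
 \limsup_{n\to\infty}\sup_WE_W\varphi_{n,K}\le CK^{-1/2}.
\]
For every $K\ge1$ and $\tau\notin\calC$,
\[
 \lim_{t\to\infty}\liminf_{n\to\infty}E_{Q_{t\tau}}\varphi_{n,K}=1.
\]
\end{theorem}

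The test does not depend on $\tau$. Although it is centered at $p$, its
size bound holds for graphons of every edge density. Together,
Theorems~\ref{thm:main} and~\ref{thm:omnibus} show that
$\liminf_n\delta_n(t\tau)$ either equals zero for all $t>0$ or tends to one
as $t\to\infty$.

\subsection{An optimal test}

Let $\Phi$ be the standard normal distribution function and
$z_\alpha=\Phi^{-1}(1-\alpha)$. Let $\varphi_n^*$ reject when $\calE_n$
holds and $T_\twostar<-\sqrt2\,z_\alpha$.

\begin{theorem}[Power envelope for two-star effects]\label{thm:optimal}
We have $\limsup_n\sup_WE_W\varphi_n^*\le\alpha$. Suppose
$\tau_\twostar<0$ and $\tau$ satisfies all other restrictions in
\eqref{eq:cone}. Then
\[
 E_{Q_\tau}\varphi_n^*\to\Phi\bigl(|\tau_\twostar|/\sqrt2-z_\alpha\bigr),
\]
and no sequence of tests with asymptotic size at most $\alpha$ has a larger
upper limit of power.
\end{theorem}

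For interactions among at most three agents, Theorems~\ref{thm:main}
and~\ref{thm:optimal} determine the entire power envelope. It equals
$\Phi\{\max(-\tau_\twostar,0)/\sqrt2-z_\alpha\}$, whatever the edge and
triangle coefficients.

\section{Conclusion}

We have determined which local interactions among at most four agents can
be distinguished from unrestricted unobserved heterogeneity. Inside the
cone \eqref{eq:cone}, a graphon reproduces the law of the whole network
asymptotically. Outside it, signed counts of motifs on at most five nodes
provide uniformly valid tests with power.

The characterization is local to a dense homogeneous network, and it does
not cover interactions among five or more agents. The constant in
Theorem~\ref{thm:omnibus} is not optimized. Outside the cone, we obtain the
exact power envelope only in the setting of Theorem~\ref{thm:optimal}.

\clearpage
\appendix
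\numberwithin{equation}{section}
\begin{center}{\large\textbf{Supplement: Proofs}}\end{center}

Section~\ref{app:counts} collects facts about signed counts.
Section~\ref{app:construction} proves Lemma~\ref{lem:kernels} and
Theorem~\ref{thm:main}(i). Section~\ref{app:tests} proves the results on
tests, including Theorem~\ref{thm:main}(ii).

Put $B=\max(u_-,u_+)\ge1$ and $\varepsilon=\min(u_-,u_+)$. Constants $C$
depend only on $p$ and on the fixed motifs under consideration. For an
integral kernel, $\|\cdot\|_2$ is the $L_2$, or Hilbert-Schmidt, norm and
$\|\cdot\|_{S_4}$ is the Schatten $4$-norm. Thus
$\|U\|_{\rm op}^2\le\|U\|_{S_4}^2=\|c\|_2$.

\section{Signed Subgraph Counts}\label{app:counts}

\subsection{Expansion under the homogeneous model}

The functions $Y_H$, including $Y_\emptyset=1$, form an orthonormal basis
of $L_2(P_0)$. For an unlabeled graph $H$, let $\calY_H$ be the sum of the
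basis functions over its copies, and put $Z_H=\calY_H/\|\calY_H\|_2$. Then
\begin{equation}
 \|\calY_H\|_2^2=\frac{n(n-1)\cdots(n-v(H)+1)}{\aut(H)}
 \le\frac{n^{v(H)}}{\aut(H)}.
 \label{eq:norm}
\end{equation}
Let $m_F(H)$ be the number of components of $H$ isomorphic to $F$, so that
$\aut(H)=\prod_Fm_F(H)!\,\aut(F)^{m_F(H)}$. Write $\mathrm{He}_m$ for the
monic Hermite polynomials. The following result is from
\citet{janson1994}; we recall its short proof.

\begin{lemma}[Hermite approximation]\label{lem:hermite}
Under $P_0$, the variables $Z_F$ for connected $F$ converge jointly to
independent standard normal variables. For every fixed $H$,
\[
 Z_H-\prod_F\frac{\mathrm{He}_{m_F(H)}(Z_F)}{\sqrt{m_F(H)!}}\to0
 \quad\text{in }L_2(P_0).
\]
\end{lemma}

\begin{proof}
For connected $F$, expand $Z_FZ_H$ and use $Y_{ij}^2=1+(u_+-u_-)Y_{ij}$.
Suppose two copies share $k$ nodes and a resulting graph $J$ omits $j\le k$
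of them. This pattern contributes $O(n^{(j-k)/2})Z_J$. We have $j=k$ only
if the copies are disjoint, or if $F$ cancels a component of $H$. Hence
\[
 Z_FZ_H=\sqrt{m_F(H)+1}\,Z_{H+F}+\sqrt{m_F(H)}\,Z_{H-F}+\sum_Jo(1)Z_J,
\]
with a finite last sum. This is the Hermite recursion. By induction, the
difference in the statement is a finite sum $\sum_Jo(1)Z_J$. Taking
expectations shows that all joint moments of the $Z_F$ converge to those of
independent standard normal variables.
\end{proof}

\subsection{Variance bounds under an arbitrary graphon}

For a set $S$ of nodes of $F$, define
\[
 f_{F,S}(x_S)=\int\prod_{ij\in F,\ \{i,j\}\not\subset S}U(x_i,x_j)
 \prod_{i\notin S}dx_i,\qquad
 V_{F,S}=n^{v(F)-|S|}\|f_{F,S}\|_2^2.
\]
If $S$ contains every node, then $V_{F,S}=1$. The counting argument of
\citet{hoeffding1948} gives
\begin{equation}
 \Var_W(T_F)\le C\sum_{S\ne\emptyset}V_{F,S}.
 \label{eq:variance}
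\end{equation}
Indeed, copies on disjoint node sets are independent. Copies sharing $k$
nodes are independent given the types of those nodes and the links among
them. Their covariance is thus at most $C\|f_{F,S}\|_2\|f_{F,S'}\|_2$,
where $S,S'$ are the positions of the shared nodes in the two copies. A
fraction $O(n^{-k})$ of pairs share $k$ nodes.

\begin{lemma}[Cycle and diamond counts]\label{lem:cycle}
Let $w=E_WT_\cyc=n^2\|c\|_2^2$. For every $W$ and $n\ge4$,
\[
 \Var_W(T_\cyc)+\Var_W(T_\dia)\le C(1+w^{3/2}).
\]
Consequently, $P_W(T_\cyc\le w/2)\le Cw^{-1/2}$ when $w\ge1$.
\end{lemma}

\begin{proof}
If $|S|\in\{2,3\}$, first integrate one node outside $S$. Its degree is
some $k\ge2$, and the resulting function of its neighbors has squared norm
$\iint c^k\le C\|c\|_2^2$. Bound the other factors by $B$ and use Jensen's
inequality. This gives $V_{F,S}\le Cw$.

If $S$ is one node of degree two, then
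\[
 f_{F,S}(z)=\iint U(z,x)U(z,y)h(x,y)\,dx\,dy=:(Gh)(z),
\]
where $h(x,y)$ is $c(x,y)$ or $U(x,y)c(x,y)$. The operator $GG^*$ has
kernel $c(z,z')^2$, so $\|G\|_{\rm op}^2\le B^2\|c\|_2$. Therefore
$V_{F,S}\le Cn^3\|c\|_2^3=Cw^{3/2}$. For a node of degree three in the
diamond, $|f_{F,S}(x)|\le B\int c(x,y)^2dy$. This is $B$ times the
corresponding function for the cycle. Apply \eqref{eq:variance} and then
Chebyshev's inequality.
\end{proof}

\section{Construction of the Equivalent Graphons}\label{app:construction}

\subsection{Kernels}

Let $\zeta(x)$ equal $1$ on $[0,1/2]$ and $-1$ on $(1/2,1]$. Write
$\mathbf t(U)$ for the vector of cycle, diamond, and clique densities.

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
Equation~\eqref{eq:Dmean} shows that $\calD$ is contained in the stated
set. We prove the reverse inclusion.

\emph{(i) Sums and triangles.}
Place $L$ balanced admissible kernels on diagonal blocks of width $1/L$,
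with zero elsewhere. The result is balanced and admissible. Its density of
a connected motif $F$ is $L^{-v(F)}$ times the sum of the $L$ densities.
Repeating kernels gives arbitrary rational weights, so $\calD$ is a closed
convex cone.

Moreover, $\mathbf t(U)\in\calD$ for every balanced admissible $U$. To see
this, put $a=t(\tri,U)$ and combine $U$ with $L$ copies of
$-(a/L)^{1/3}\zeta(x)\zeta(y)$, which is admissible for large $L$. The
triangle densities cancel exactly. The added kernels have zero diamond and
clique densities, and their cycle densities sum to $|a|^{4/3}L^{-1/3}\to0$.

\emph{(ii) Extreme diamond effects.}
On $N$ equally likely types, let $R_N(x,y)=(N\ind\{x=y\}-1)/(N-1)$. This
kernel is balanced. Its Fourier expansion on $\mathbb Z_N$ shows that
$t(F,R_N)$ is the number of nowhere-zero $\mathbb Z_N$-flows on $F$,
divided by $(N-1)$ to the number of links. Thus
\[
 \mathbf t(R_N)=\left(\frac1{(N-1)^3},\ \frac{N-2}{(N-1)^4},\
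 \frac{(N-2)(N-3)}{(N-1)^5}\right).
\]
For $u\in\{u_+,-u_-\}$, the kernel $uR_N$ is admissible when $N$ is large.
Rescaling and letting $N\to\infty$ gives $(1,u,u^2)\in\calD$.

\emph{(iii) Pure clique effects.}
We use a tensor product device from the study of monochromatic four-cliques
\citep{thomason1997}. On four equally likely types, let
$R_*(x,y)=1-2\ind\{x=y\}$. Its rows are orthogonal, so $t(\cyc,R_*)=1/4$.
Counting assignments of four nodes to types by their pattern of ties gives
\[
 t(\clq,R_*)=\frac{4-48+36-144+24}{256}=-\frac12.
\]
The kernel $\varepsilon R_4\otimes R_*^{\otimes k}$ is balanced and
admissible, and densities multiply under tensor products. Its clique
density is a fixed positive multiple of $(-1/2)^k$. Its cycle density is
$O(4^{-k})$, and so is its diamond density by \eqref{eq:Dmean}. Multiply by
$2^k$ and let $k\to\infty$ through even and odd values. This gives
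$(0,0,\pm1)\in\calD$. These vectors and those in (ii) generate the stated
cone.
\end{proof}

\subsection{Moments of the feature model}

In this subsection, suppose that $\tau\in\calC$ and
\begin{equation}
 (\tau_\cyc,\tau_\dia,\tau_\clq)=\kappa\,\mathbf t(U_*)
 \label{eq:exact}
\end{equation}
for some $\kappa\ge0$ and a balanced admissible $U_*$ with zero triangle
density. Put $s=\log\log n$ and $q=s/n$. In \eqref{eq:features}, use the
following four groups of features, in any order:
\[
 \begin{array}{ll}
 \text{Kernel}&\text{Number of features}\\[2pt]\hline\\[-10pt]
 \varepsilon\sign(\tau_\edge)
  &\lfloor|\tau_\edge|\,\varepsilon^{-1}n^{-1}q^{-2}\rfloor\\[2pt]
 \varepsilon\{\zeta(x)+\zeta(y)\}/2
  &\lfloor4\tau_\twostar\,\varepsilon^{-2}n^{-3/2}q^{-3}\rfloor\\[2pt]
 \varepsilon\sign(\tau_\tri)\zeta(x)\zeta(y)
  &\lfloor|\tau_\tri|\,\varepsilon^{-3}n^{-3/2}q^{-3}\rfloor\\[2pt]
 U_*&\lfloor\kappa\,n^{-2}q^{-4}\rfloor.
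 \end{array}
\]
Then $Mq^2\to0$, and $M\le n^2$ for large $n$. For a nonempty graph $J$,
define
\[
 \gamma_n(J)=n^{v(J)/2}q^{v(J)}\sum_{m=1}^Mt(J,U_m),
\]
and define $\bar\gamma_n(J)$ in the same way with $|t(J,U_m)|$.

Each of the last three groups has zero density for all graphs with fewer
nodes than its target motif. The second has zero triangle density, and the
third has zero two-star density. Any group contributes $O(s/\sqrt n)$ to
$\bar\gamma_n(J)$ for a fixed $J$ with more nodes than its target. Hence,
for fixed $J$,
\begin{equation}
 (\gamma_n(J),\bar\gamma_n(J))\to
 \begin{cases}(\tau_J,|\tau_J|),&J\in\calF,\\(0,0),&J\notin\calF.\end{cases}
 \label{eq:gamma}
\end{equation}
For every $J$ with $j=v(J)\ge5$, we also have the uniform bound
\begin{equation}
 \bar\gamma_n(J)\le n^{2-j/2}s^jB^{j^2}\le n^{-j/10}s^jB^{j^2}.
 \label{eq:gamma-large}
\end{equation}

Let $b_m(H)$ be the expectation of $Y_H$ in the model using only the first
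$m$ features. Put
\[
 \bar b_n(H)=n^{v(H)/2}\max_{0\le m\le M}|b_m(H)|,\qquad
 \tau^H=\prod_F\tau_F^{m_F(H)}.
\]

\begin{lemma}[Moments]\label{lem:moments}
For every fixed $H$, we have $n^{v(H)/2}b_M(H)\to\tau^H$ and
$\limsup_n\bar b_n(H)\le|\tau^H|$.
\end{lemma}

\begin{proof}
Condition on which nodes have which features. If the endpoints of some link
of $H$ share no feature, the conditional mean of $Y_H$ is zero. Otherwise,
group the links by their last shared feature. This partitions the links
into graphs $J_1,\ldots,J_k$, assigned to distinct features
$m_1,\ldots,m_k$. Independence of the marks gives the conditional mean
$\prod_lt(J_l,U_{m_l})$.

A specified assignment has probability at most $\prod_lq^{v(J_l)}$. Thus a
partition contributes at most
\[
 n^{\{v(H)-\sum_lv(J_l)\}/2}\prod_l\bar\gamma_n(J_l)
\]
to $\bar b_n(H)$. By \eqref{eq:gamma}, this tends to zero unless the $J_l$
are node-disjoint members of $\calF$. They are then the components of $H$,
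which proves the second assertion.

For the partition into components, the assignment probability is
$\{1-O(Mq^2)\}\prod_lq^{v(J_l)}$, uniformly in the features. Indeed, given
the required memberships, the assignment can fail only if another feature
covers one of finitely many pairs. Each summand in $\gamma_n(J_l)$ tends to
zero uniformly in $m$, so the restriction to distinct features is
negligible. The first assertion follows from \eqref{eq:gamma}.
\end{proof}

\subsection{From moments to total variation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By \eqref{eq:alt} and uniform integrability, $\TV(Q_\tau,Q_{\tau'})$
converges to the total variation distance between the corresponding
Gaussian laws. This distance tends to zero as $\tau'\to\tau$. By
Lemma~\ref{lem:kernels} and a diagonal argument, it suffices to treat
\eqref{eq:exact}. All norms in this proof are taken under $P_0$.

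\emph{(i) Adding one feature.}
Let $\calL_m$ be the density of the model with the first $m$ features, so
$\calL_0=1$. Feature $m$ selects a node set $I$ with probability
$\pi_I=q^{|I|}(1-q)^{n-|I|}$ and redraws all links within $I$. The new
links have density
\[
 \int\prod_{\{i,j\}\subset I}\{1+U_m(x_i,x_j)Y_{ij}\}\prod_{i\in I}dx_i
 =\sum_{J\text{ within }I}t(J,U_m)Y_J.
\]
Therefore $\calL_m=\sfK_m\calL_{m-1}$, where $\sfK_m$ is an $L_1$
contraction satisfying
\begin{equation}
 \sfK_mY_{H'}=\sum_{I\text{ containing no link of }H'}\pi_I
 \sum_{J\text{ within }I}t(J,U_m)\,Y_{H'\cup J}.
 \label{eq:operator}
\end{equation}

Fix an integer $R$, and let $\Pi$ project onto the span of the $Y_H$ with
$v(H)\le R$. Put $\bar\calL_m=\Pi\calL_m$. Equation~\eqref{eq:operator}
never removes a node, so $\bar\calL_m=\Pi\sfK_m\bar\calL_{m-1}$. It follows
that
\[
 \calL_m-\bar\calL_m=\sfK_m(\calL_{m-1}-\bar\calL_{m-1})
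 +(1-\Pi)\sfK_m\bar\calL_{m-1},
\]
and contraction gives
\begin{equation}
 \|\calL_M-\bar\calL_M\|_1\le\sum_{m=1}^M\|(1-\Pi)\sfK_m\bar\calL_{m-1}\|_1.
 \label{eq:telescoping}
\end{equation}
This bound does not require a second moment bound for $\calL_M$.

\emph{(ii) Large node sets.}
Let $k_n=\lceil(R+4)\log n/\log\log n\rceil$. Split
$\sfK_m=\sfK_m^{\le}+\sfK_m^{>}$ according to whether $|I|\le k_n$. The
total weight of the second part is
\[
 \epsilon_n\le(es/k_n)^{k_n}=n^{-R-4+o(1)}.
\]
Lemma~\ref{lem:moments} and \eqref{eq:norm} give
$\max_m\|\bar\calL_m\|_2\le C_R$. Hence
$\|\sfK_m^{>}\bar\calL_{m-1}\|_1\le C_R\epsilon_n$, where $C_R$ may also
depend on $\tau$. By \eqref{eq:operator}, each of the $O(n^R)$ coefficients
of $\Pi\sfK_m^{>}\bar\calL_{m-1}$ is bounded by $C_R\epsilon_n$. Large sets
therefore contribute $O(Mn^{R/2}\epsilon_n)=o(1)$ to
\eqref{eq:telescoping}.

\emph{(iii) Small node sets.}
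The function $\sfK_m^{\le}\bar\calL_{m-1}$ is invariant under relabeling.
By \eqref{eq:operator}, its coefficient of $\calY_H$ has absolute value at
most
\[
 \sum_{(H',J)}|b_{m-1}(H')|\,q^{v(J)}|t(J,U_m)|.
\]
The sum runs over splittings of the links of $H$ into $H'$ and $J$ with
$v(H')\le R$ and $v(J)\le k_n$. If $v(H)>R$, then $J$ is nonempty. Summing
over $m$ and using \eqref{eq:norm} bounds the remaining part of
\eqref{eq:telescoping} by
\begin{equation}
 \sum_{H:\,v(H)>R}\frac1{\sqrt{\aut(H)}}\sum_{(H',J)}
 n^{\{v(H)-v(H')-v(J)\}/2}\,\bar b_n(H')\,\bar\gamma_n(J),
 \label{eq:residual}
\end{equation}
where $H$ ranges over unlabeled graphs.

There are at most $3^{(R+j)^2}$ terms with $v(J)=j$. Since
$k_n=o(\log n)$, \eqref{eq:gamma-large} bounds their sum by
$C_Rn^{-j/20}$ for large $n$, uniformly in $5\le j\le k_n$. These terms
contribute $o(1)$ in total. There are finitely many terms with $v(J)\le4$.
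By \eqref{eq:gamma}, only those in which $J$ is a component of $H$ can have
a nonzero limit. Lemma~\ref{lem:moments} now gives
\begin{equation}
 \limsup_{n\to\infty}\|\calL_M-\bar\calL_M\|_1
 \le\eta_R:=\sum_{H:\,v(H)>R}\frac{|\tau^H|\sum_Fm_F(H)}{\sqrt{\aut(H)}}.
 \label{eq:eta}
\end{equation}
Only graphs with all components in $\calF$ contribute, and
$\aut(H)\ge\prod_Fm_F(H)!$. The sum over all such graphs converges. Thus
$\eta_R\to0$ as $R\to\infty$.

\emph{(iv) Identification of the likelihood ratio.}
Let $\theta_F=\tau_F/\sqrt{\aut(F)}$ and $Z=(Z_F)_{F\in\calF}$. Since
$\bar\calL_M=\sum_{v(H)\le R}b_M(H)\calY_H$, Lemmas~\ref{lem:hermite}
and~\ref{lem:moments} give $\|\bar\calL_M-G_R(Z)\|_2\to0$, where
\[
 G_R(z)=\sum_{(m_F):\,\sum_Fm_Fv(F)\le R}\ \prod_{F\in\calF}
 \frac{\theta_F^{m_F}\,\mathrm{He}_{m_F}(z_F)}{m_F!}.
\]
As $R\to\infty$, $G_R(z)$ converges locally uniformly to
$\exp(\theta^\top z-\|\theta\|^2/2)$. The vector $Z$ is tight, and
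$T_F=\{1+o(1)\}\sqrt{\aut(F)}\,Z_F$. Together with \eqref{eq:eta} and
\eqref{eq:alt}, this proves $\calL_M-dQ_\tau/dP_0\to0$ in
$P_0$-probability. Finally,
\[
 \TV(P_{W_n},Q_\tau)=E_0\max\{dQ_\tau/dP_0-\calL_M,\,0\}\to0,
\]
because the integrand is bounded by the uniformly integrable ratio
$dQ_\tau/dP_0$.
\end{proof}

\section{Uniform Validity and Power}\label{app:tests}

\subsection{The screening event}

Under $P_0$, each $X_{ia}$ is a polynomial of degree at most three in
independent links, with bounded second moment. The Bonami inequality
\citep[Chapter 10]{odonnell2014} bounds every fixed $L_r$ norm of such a
polynomial by a constant times its $L_2$ norm. Markov's inequality and a
union bound give $P_0(\max_{i,a}|X_{ia}|>\ell)\to0$. The statistics
$T_\cyc$ and $\tr\widehat\Gamma$ are tight. By contiguity,
\begin{equation}
 Q_\tau(\calE_n)\to1\quad\text{for every }\tau.
 \label{eq:screen-alt}
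\end{equation}

\begin{lemma}[Removal of rare types]\label{lem:reduction}
Suppose $P_{W_n}(\calE_n)$ is bounded away from zero along a subsequence.
Along that subsequence there are graphons $W_n'$ with the following
properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Uniformly over tests $\varphi$,
$E_{W_n}[\varphi\ind_{\calE_n}]\le E_{W_n'}\varphi+o(1)$.
\item For $W_n'$, we have $w\le C\ell$ and
$\sup_x|d(x)|\le C\ell/\sqrt n$.
\item For $W_n'$, we have $V_{F_{ab},S}\to0$ for all $a,b$ and every
nonempty proper set $S$ of nodes. In particular,
$\Var_{W_n'}(T_{F_{ab}})\le C+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cycle}, $w\le2\ell$ for large $n$. Otherwise the
condition $T_\cyc\le\ell$ would have probability tending to zero along a
further subsequence.

\emph{(i) A removal step.}
Suppose a set $\Omega$ of types satisfies
$P_W(\calE_n\mid x_1=x)\le C\ell^{-2}$ for $x\in\Omega$. If its measure
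exceeded $\ell/n$, we could take a subset of measure $\ell/n$. Splitting
according to whether a sampled type lies in that subset would give
$P_W(\calE_n)\le e^{-\ell}+C/\ell$, a contradiction for large $n$. Thus
$\Omega$ has measure at most $\ell/n$, and
\[
 P_W(\calE_n\text{ and some }x_i\in\Omega)\le C/\ell.
\]
Given that no type lies in $\Omega$, the network follows the graphon $W'$
obtained by restricting $W$ to the complement and renormalizing the
measure. Hence
\[
 E_W[\varphi\ind_{\calE_n}]\le E_{W'}[\varphi\ind_{\calE_n}]+C/\ell.
\]
In particular, $P_{W'}(\calE_n)$ is still bounded away from zero. The
restriction changes $\xi_a$ uniformly by at most $C\ell n^{r_a/2-1}$. It
multiplies $w$ by at most $1+o(1)$, since compression does not increase a
Schatten norm.

We have $\Var(X_{11}\mid x_1)\le C$. Chebyshev's inequality therefore
allows us to remove $\{x:|\xi_1(x)|>2\ell\}$. Afterwards,
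$|\xi_1|=\sqrt n\,|d|\le C\ell$.

\emph{(ii) Rooted kernels.}
For a set $S$ of nonroot nodes of $F_a$, put
\[
 h_{a,S}(x,y_S)=n^{(r_a-|S|)/2}f_{F_a,\,S\cup\{\mathrm{root}\}}(x,y_S),
 \qquad \psi_{a,S}(x)=\int h_{a,S}(x,y_S)^2\,dy_S.
\]
Let $g_{a,S}$ be $h_{a,S}$ multiplied by $U(x,y_j)$ for each $j\in S$
adjacent to the root. Regard it as the kernel of an operator from functions
of $y_S$ to functions of $x$. All possibilities are
\[
 \begin{array}{lll}
 \text{Case}&h_{a,S}&g_{a,S}\\[2pt]\hline\\[-10pt]
 S=\emptyset&\xi_a(x)&\xi_a(x)\\
 |S|=r_a,\ a\in\{1,3\}&1&U(x,y)\\
 |S|=r_a,\ a\in\{2,4\}&1&U(x,y)U(x,z)\\
 a=2,\ \text{one leaf}&\xi_1(x)&\xi_1(x)U(x,y)\\
 a=3,\ \text{middle node}&\xi_1(y)&U(x,y)\xi_1(y)\\
 a=3,\ \text{end node}&\sqrt n\,c(x,y)&\sqrt n\,c(x,y)\\
 a=4,\ \text{one node}&\sqrt n\,c(x,y)&\sqrt n\,U(x,y)c(x,y).
 \end{array}
\]
For $S\ne\emptyset$, these expressions give
\begin{equation}
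 \sup_x\psi_{a,S}(x)\le C\ell^2,\qquad
 \|g_{a,S}\|_{S_4}^2\le C\ell^3/n.
 \label{eq:rooted}
\end{equation}
The first bound uses
$n\int c(x,y)^2dy\le nB^2\|U\|_{\rm op}^2\le B^2\sqrt w$. For the second,
$\|U\|_{S_4}^2=\sqrt w/n$, and multiplication by $\xi_1$ increases this by
a factor of at most $C\ell^2$. For $g=U(x,y)U(x,z)$, the operator $gg^*$
has kernel $c(x,x')^2$, so $\|g\|_{S_4}^2\le B^2\|c\|_2$. In the last two
rows, use $\|g\|_{S_4}^2\le\|g\|_2^2\le B^2w/n$.

The argument for \eqref{eq:variance}, applied given the type of the root,
yields
\[
 \Var(X_{1a}\mid x_1=x)\le C\sum_{S\ne\emptyset}\psi_{a,S}(x)\le C\ell^2.
\]
We can therefore apply step (i) again to remove
$\{x:|\xi_3(x)|\vee|\xi_4(x)|>2\ell^2\}$. Call the resulting graphon
$W_n'$. It satisfies (a), (b), and hence \eqref{eq:rooted}. Since
$\xi_2=\xi_1^2$, it also satisfies $|\xi_a|\le C\ell^2$ for all $a$.

\emph{(iii) Variances of the joined motifs.}
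All quantities now refer to $W_n'$. Let
$\mu=E\tr\widehat\Gamma=\sqrt n\sum_a\|\xi_a\|_2^2$. The table gives
$\sup_x\psi_{a,S}\le C\ell^4$ for every $S$, and
$\int\psi_{a,S}\le\mu/\sqrt n+w/n$ whenever $|S|<r_a$.

Let $S$ be a nonempty proper set of nodes of $F_{ab}$, with nonroot parts
$S'$ and $S''$ in the two joined motifs. If $S$ contains the root, at least
one of these parts is incomplete. Then
\[
 V_{F_{ab},S}=\int\psi_{a,S'}\psi_{b,S''}\le C\ell^4(\mu/\sqrt n+\ell/n).
\]
If $S$ omits the root, at least one part is nonempty. For an empty part,
$\|g_{a,\emptyset}\|_{S_4}^2=\|\xi_a\|_2^2\le\mu/\sqrt n$. H\"older's
inequality for Schatten norms and \eqref{eq:rooted} give
\[
 V_{F_{ab},S}=n\|g_{a,S'}^*g_{b,S''}\|_2^2
 \le n\|g_{a,S'}\|_{S_4}^2\|g_{b,S''}\|_{S_4}^2
 \le C\ell^3(\mu/\sqrt n+\ell^3/n).
\]
In both cases,
\begin{equation}
 V_{F_{ab},S}\le C\ell^6(1+\mu)/\sqrt n.
 \label{eq:self-bound}
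\end{equation}
If $\mu>2\ell$ along a further subsequence, then \eqref{eq:variance},
\eqref{eq:self-bound}, and Chebyshev's inequality give
$P_{W_n'}(\tr\widehat\Gamma\le\ell)\to0$. This contradicts the lower bound
on $P_{W_n'}(\calE_n)$. Thus $\mu\le2\ell$ for large $n$. Since
$\ell^7/\sqrt n\to0$, (c) follows.
\end{proof}

To bound $\limsup_n\sup_WE_W[\varphi_n\ind_{\calE_n}]$ below, choose a
sequence of graphons and a subsequence attaining this upper limit. Either
the limit is zero or Lemma~\ref{lem:reduction} applies. It therefore
suffices to bound $E_{W_n'}\varphi_n$ for graphons satisfying (b) and (c).

\subsection{Necessity of the cone conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $[x]_K$ be $x$ truncated to $[-K,K]$, and put
$\rho_K(x)=1/2-[x]_K/(2K)$. This function is nonincreasing and takes values
in $[0,1]$. Since $|x-[x]_K|\le x^2/K$,
\begin{equation}
 EX\ge0\quad\Longrightarrow\quad
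 E\rho_K(X)\le E\rho_K(X-EX)\le\frac12+\frac{\Var(X)}{2K^2}.
 \label{eq:clip-null}
\end{equation}
For a fixed normal variable $X$ with mean $-\beta<0$,
\begin{equation}
 E\rho_K(X)=\frac12+\frac\beta{2K}+o(K^{-1})\quad\text{as }K\to\infty.
 \label{eq:clip-alt}
\end{equation}

\emph{(i) The first line of \eqref{eq:cone} fails.}
Choose a unit vector $y$ with $y^\top\Gamma(\tau)y=-\beta<0$, and set
$\varphi_n=\rho_K(y^\top\widehat\Gamma y)\ind_{\calE_n}$. By
\eqref{eq:Gamma}, Lemma~\ref{lem:reduction}, and \eqref{eq:clip-null}, its
asymptotic size is at most $1/2+C/K^2$. By \eqref{eq:shift} and
\eqref{eq:screen-alt}, its limiting power is \eqref{eq:clip-alt}. The
difference is positive for a sufficiently large fixed $K$.

\emph{(ii) The second line fails.}
One statistic $D\in\{D_+,D_-\}$ then has a normal limit with mean
$-\beta<0$. Set $\varphi_n=\rho_K(D)\ind\{T_\cyc\le\sqrt K\}$. If
$w\le2\sqrt K$, then \eqref{eq:Dmean}, Lemma~\ref{lem:cycle}, and
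\eqref{eq:clip-null} give $E_W\varphi_n\le1/2+CK^{-5/4}$. If $w>2\sqrt K$,
Lemma~\ref{lem:cycle} gives $E_W\varphi_n\le CK^{-1/4}\le1/2$ for large
$K$. Under $Q_\tau$, the limiting probability that $T_\cyc>\sqrt K$ is
$o(K^{-1})$. The limiting power again satisfies \eqref{eq:clip-alt}, and a
large fixed $K$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
For $\tau\in\calC$, apply Theorem~\ref{thm:main}(i). Otherwise, take
$\varphi_n$ from Theorem~\ref{thm:main}(ii). The test
$\alpha+\min(\alpha,1-\alpha)(\varphi_n-\sup_WE_W\varphi_n)$ takes values
in $[0,1]$, has size $\alpha$, and has the required power.
\end{proof}

\subsection{The omnibus test}

\begin{proof}[Proof of Theorem~\ref{thm:omnibus}]
If $w\le K$, then \eqref{eq:Dmean}, Lemma~\ref{lem:cycle}, and Chebyshev's
inequality bound the probability of \eqref{eq:reject} by
$C(1+K^{3/2})/K^2$. If $w>K$, this probability is at most
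\[
 P_W(T_\cyc\le w/2)+P_W\{\min(D_+,D_-)<-K(w/2)^{3/4}\}
 \le CK^{-1/2}+CK^{-2}.
\]
By \eqref{eq:Gamma}, $\lambda_{\min}(\widehat\Gamma)<-K$ implies that
$\widehat\Gamma-E\widehat\Gamma$ has Frobenius norm greater than $K$.
Lemma~\ref{lem:reduction} therefore bounds the asymptotic size of the
second rejection rule by $C/K^2$. This proves the size bound.

Under $Q_{t\tau}$, the statistics have a joint normal limit whose mean is
proportional to $t$ and whose covariance does not depend on $t$. If
$\Gamma(\tau)\not\succeq0$, the smallest eigenvalue of the limiting matrix
tends to $-\infty$ in probability as $t\to\infty$, and
\eqref{eq:screen-alt} applies. Otherwise, one of $D_\pm$ has limiting mean
$-\beta t$ with $\beta>0$. The critical value in \eqref{eq:reject} is only
of order $t^{3/4}$. In either case the limiting power tends to one.
\end{proof}

\subsection{The optimal two-star test}

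\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{(i) Centering.}
Take graphons satisfying Lemma~\ref{lem:reduction}(b) and (c). Put
\[
 Y_{ij}^\circ=Y_{ij}-d(x_i)-d(x_j)+\int d.
\]
Define $U^\circ$, $c^\circ$, and $T^\circ$ from $Y^\circ$ as $U$, $c$, and
$T_\twostar$ were defined from $Y$. The operator $U^\circ$ is the
compression of $U$ to functions with mean zero. Hence
$\|c^\circ\|_2\le\|c\|_2=o(n^{-1/2})$ and $\|U^\circ\|_{\rm op}\to0$.

Apply the argument for \eqref{eq:variance} to
$Y_{12}Y_{13}-Y_{12}^\circ Y_{13}^\circ$. This kernel tends to zero
uniformly by (b), which handles overlaps in all three nodes. For smaller
overlaps, the first product is covered by (c). The conditional mean of the
second is zero unless both leaves are shared, when it equals $c^\circ$.
That overlap contributes $O(n\|c^\circ\|_2^2)=o(1)$. Thus
$\Var(T_\twostar-T^\circ)\to0$. Since $ET^\circ=0$ and $ET_\twostar\ge0$,
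\begin{equation}
 T_\twostar\ge T^\circ-o_p(1).
 \label{eq:dominance}
\end{equation}

\emph{(ii) Normal limit.}
Expand $E(T^\circ)^r$ over overlap patterns of $r$ two-stars. The
multiplicity of a node is the number of these two-stars containing it. A
leaf of multiplicity one makes the expectation zero. In any remaining
pattern, let $j$ be the number of nodes of multiplicity one, all of which
are centers. Let $k$ be the sum of multiplicity minus two over the other
nodes. The pattern has $(3r+j-k)/2$ nodes and therefore total weight
$O(n^{(j-k)/2})$.

Suppose $j\ge1$. Integrating those $j$ centers produces $j$ factors
$c^\circ$, which form a multigraph on the other nodes. Degrees in this
multigraph are bounded by multiplicities. We can therefore retain at least
$j'=\max(j-k,1)$ factors so that each node occurs in at most two. Bound all
other factors by constants. The inequality of \citet{finner1992} bounds
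the integral of a product by the product of the $L_2$ norms when each
independent variable occurs in at most two factors. The contribution is
thus $O(n^{(j-k)/2})\,o(n^{-j'/2})=o(1)$. Patterns with $j=0$ and $k>0$ are
also negligible.

If $j=k=0$, every node belongs to exactly two of the two-stars. If a link
occurs only once, average over the links given the types, and then
integrate its two endpoints with all other types fixed. This bounds the
expectation by $C\|U^\circ\|_{\rm op}=o(1)$. Otherwise the two-stars
coincide in node-disjoint pairs. Each pair has two orderings of its leaves
and expectation $E(Y_{12}^\circ Y_{13}^\circ)^2\to1$, because
$E[(Y_{12}^\circ)^2\mid x_1]=1+O(\sup|d|)$. The odd moments therefore tend
to zero, and the even moments tend to $2^{r/2}(r-1)!!$. Hence
$T^\circ\rightsquigarrow N(0,2)$. Equation~\eqref{eq:dominance} proves the
size bound.

\emph{(iii) Power and optimality.}
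The power formula follows from \eqref{eq:shift} and \eqref{eq:screen-alt}.
Let $\tau^\circ$ be $\tau$ with its two-star coefficient replaced by zero.
Then $\tau^\circ\in\calC$. By Theorem~\ref{thm:main}(i), any test with
asymptotic size at most $\alpha$ has asymptotic rejection probability at
most $\alpha$ under $Q_{\tau^\circ}$. Under that law,
\[
 \log\frac{dQ_\tau}{dQ_{\tau^\circ}}
 =\frac{\tau_\twostar T_\twostar}2-\frac{\tau_\twostar^2}4+o_p(1)
 \rightsquigarrow N\left(-\frac{\tau_\twostar^2}4,\frac{\tau_\twostar^2}2\right).
\]
The Neyman-Pearson lemma and Le Cam's third lemma bound the upper limit of
its power by $\Phi(|\tau_\twostar|/\sqrt2-z_\alpha)$.
\end{proof}

\end{document}
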